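\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}

\def\ord{\operatorname{ord}}
\def\area{\operatorname{area}}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\phi{\varphi}
\def\z{\mathbf z}\def\ba{\mathbf a}\def\bj{\mathbf j}\def\br{\mathbf r}
\def\bu{\mathbf u}\def\bv{\mathbf v}\def\bw{\mathbf w}

\begin{document}

\title[Mahler measures and perimeter]{Mahler measures of polynomials whose\\ Newton polytopes have bounded perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The perimeter of a Laurent polynomial is the total lattice length of the edges of its Newton polytope. We prove that an integer polynomial of bounded perimeter and bounded Mahler measure has bounded length once it is multiplied by boundedly many binomials. Nothing is assumed about its degree, its number of terms or its number of variables, and it may be reciprocal. It follows that the conjectures of Boyd and of Smyth on limits of Mahler measures hold for polynomials of bounded perimeter. The main step is the same structure theorem for plane curves of arbitrary genus with a bounded number of punctures. We end by describing what is missing for polynomials with long edges.
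\end{abstract}

\maketitle

\section{Statement of results}

Let $F$ be a nonzero Laurent polynomial in $\z=(z_1,\dots,z_\ell)$. Its {\it logarithmic Mahler measure} is
\[
m(F)=\int_0^1\cdots\int_0^1\log|F(e^{2\pi it_1},\dots,e^{2\pi it_\ell})|\,dt_1\cdots dt_\ell,
\]
and we put $M(F)=e^{m(F)}$. The {\it length} $L(F)$ and the {\it height} $h(F)$ are the sum and the maximum of the moduli of the coefficients. By an {\it integer polynomial} we mean a nonzero Laurent polynomial with integer coefficients, in any number of variables.

We have $M(F)\le L(F)$, and the binomials $\z^{\bu}-1$ have logarithmic measure $0$. So a polynomial of bounded length has bounded measure, even after division by binomials. Our first result is a converse, under a hypothesis on the Newton polytope alone. The {\it lattice length} of a segment with integer endpoints is one less than the number of integer points on it. Define the {\it perimeter} $p(F)$ to be the sum of the lattice lengths of the edges of the Newton polytope of $F$.

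\begin{Thm}\label{T-1}
For every integer $k\ge1$ and every $B>0$ there is a constant $K=K(k,B)$ with the following property. If $F$ is an integer polynomial with $p(F)\le k$ and $m(F)\le B$, then there are nonzero integer vectors $\bu_1,\dots,\bu_r$ such that
\begin{equation}\label{E-main}
r\le K\qquad\text{and}\qquad L\big((\z^{\bu_1}-1)\cdots(\z^{\bu_r}-1)F\big)\le K.
\end{equation}
\end{Thm}

In one variable the perimeter is the degree, and the theorem is trivial. From two variables on, the perimeter bounds neither the degree nor the number of terms. For example, the rhombus with vertices $\pm(n+1,0)$, $\pm(0,n)$ has perimeter $4$ and more than $2n^2$ interior integer points. A polynomial with this Newton polygon has degree at least $2n$ in each variable, whatever invertible monomial substitution is made. This is the typical situation: the convex hull of $q$ random integer points in a large square has perimeter at most $k$ with probability $1-O_q(1/k)$.

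Dobrowolski and Smyth \cite{DS} proved that $h(F)\le 2^{n-2}M(F)$ if $F$ has $n\ge2$ terms. The best constant, found by Akhtari and Vaaler \cite{AV}, is still exponential in $n$. For integer polynomials of bounded perimeter and measure the growth is polynomial.

\begin{Cor}\label{C-1}
There is a constant $c=c(k,B)$ such that the following hold.
\begin{enumerate}[(a)]
\item If $F$ is as in Theorem \ref{T-1} and has $n$ terms, then $h(F)\le(2n)^c$.
\item A polytope of perimeter at most $k$ containing $n$ integer points is the Newton polytope of at most $(2n)^c$ integer polynomials $F$ with $m(F)\le B$.
\end{enumerate}
\end{Cor}

Let $\mathcal L$ be the set of all $m(F)$, for $F$ an integer polynomial. Boyd \cite{Bo2} conjectured that $\mathcal L$ is closed. This would imply that $0$ is isolated in $\mathcal L$, and so settle Lehmer's problem \cite{Le}. For an integer matrix $A$ with $\ell$ columns, let $F_A$ be obtained from $F$ by replacing each exponent vector $\bj$ by $A\bj$, and let $\mathcal M(F)$ be the set of all $m(F_A)$ with $F_A\ne0$. Smyth \cite[Theorems 1 and 2]{Sm} proved that, for an integer polynomial $F$, the set $\mathcal M(F)$ is closed and does not accumulate at $0$. He conjectured that a sequence in $\mathcal L$ with only finitely many terms in any one of these sets must tend to infinity. His conjecture implies Boyd's.

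Both conjectures hold for polynomials of bounded length \cite[Theorem 3]{Sm} and, more generally, for polynomials with a bounded number of terms \cite[Theorem 2 and its proof]{DS}. In those results sparseness is a hypothesis. Theorem \ref{T-1} derives it from the bound on the measure, and gives the following.

\begin{Thm}\label{T-2}
Let $\mathcal L_k$ be the set of all $m(F)$, where $F$ is an integer polynomial with $p(F)\le k$. For every $B>0$ there is an integer polynomial $G$ such that
\[
\mathcal L_k\cap[0,B]\subseteq\mathcal M(G).
\]
Hence Smyth's conjecture holds for sequences in $\mathcal L_k$, every limit point of $\mathcal L_k$ belongs to $\mathcal L$, and $0$ is an isolated point of $\mathcal L_k$.
\end{Thm}

The sets $\mathcal L_k$ increase with $k$, and their union is $\mathcal L$. We obtain no uniformity in $k$, so Boyd's conjecture itself and Lehmer's problem remain open; see Section \ref{S-long}. Also, our proof is by compactness and gives no value for $K$.

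Theorem \ref{T-1} is deduced from a result on plane curves, which has a weaker hypothesis.

\begin{Thm}\label{T-3}
Let $F\in\Z[x,y]$ be irreducible and of positive degree in $x$, with $m(F)\le B$. Suppose that $F$ has at most $k$ irreducible factors in $\C((y))[x]$. Then \eqref{E-main} holds for some nonzero vectors $\bu_1,\dots,\bu_r$, with $K$ depending only on $k$ and $B$.
\end{Thm}

The hypothesis says that the curve $F=0$ has at most $k$ branches above $y=0$. It is satisfied whenever this curve, taken in $(\C^*)^2$, has at most $k$ punctures. The genus and the gonality are unrestricted.

The main point of the proof is Proposition \ref{P-1}, which produces a multiple of $F$ of bounded length whose degree in $x$ is only slightly larger than that of $F$. It comes from estimating one Gram determinant in two ways. The leading Puiseux coefficients of integer polynomials cannot be small, which bounds the determinant from below. These coefficients are also Fourier coefficients of finitely many measures on a compact group, which bounds it from above. The ancestors of this argument are the Hankel determinant proofs of Salem's theorem that the Pisot numbers form a closed set \cite{Sa}, and of Cantor's theorem that an integer power series of bounded characteristic is rational \cite{Ca}.

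The cofactor is then identified by means of theorems of Mann, of Bombieri and Zannier, and of Brownawell and Masser. These are familiar tools in the study of sparse polynomials; for related uses and results see \cite{FGS,ALS,AS}. Our description of sequences of sparse polynomials by an ultrafilter is the nonstandard point of view discussed by Fuchs, Mantova and Zannier \cite{FMZ}.

\section{Sequences of polynomials of bounded length}\label{S-seq}

Factorisation takes place in the ring of Laurent polynomials over $\Z$, unless we say otherwise. We call an integer polynomial $F$ {\it cyclotomic} if $m(F)=0$. We use three standard facts.

\begin{enumerate}[(i)]
\item The measure $m$ is additive, and is nonnegative on integer polynomials. Up to units, the irreducible cyclotomic polynomials are the $\Phi_n(\z^{\bu})$, where $\Phi_n$ is the usual cyclotomic polynomial and $\bu$ is primitive \cite{Bo1}.
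\item The terms of a complex polynomial $F$ lying on a face of its Newton polytope form a polynomial of measure at most $m(F)$. This follows from Jensen's formula after a monomial substitution.
\item Given $F$ and $\varepsilon>0$, there is a finite set $V$ of nonzero integer vectors such that $|m(F_A)-m(F)|\le\varepsilon$ whenever $A\bv\ne0$ for all $\bv\in V$. When $A$ has one row this is Lawton's theorem \cite{La}. In general, replace $A$ by $(1,n,n^2,\dots)A$ and let $n\to\infty$.
\end{enumerate}

\begin{Lem}\label{L-Mann}
Let $F$ be an integer polynomial with at most $s$ terms. Up to a unit, the product of its irreducible cyclotomic factors, taken with their multiplicities, has the form $\prod_{\bu}(\z^{\bu}-1)^{b_{\bu}}$, where $b_{\bu}\in\Z$ and $\sum|b_{\bu}|$ is bounded in terms of $s$.
\end{Lem}

\begin{proof}
For $q\ge1$ let $\mathbf 1_q$ be the indicator function of the $q$-th roots of unity. Call a function on the roots of unity {\it simple} if it equals $\sum b_q\mathbf 1_q$ with $b_q\in\Z$ and $\sum|b_q|$ bounded in terms of $s$. As $\mathbf 1_q\mathbf 1_{q'}=\mathbf 1_{\gcd(q,q')}$, sums and products of boundedly many simple functions are simple.

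Let $g(t)$ be an integer polynomial with at most $s$ terms. Mann's theorem \cite{Ma} says that in a vanishing rational combination of at most $s$ roots of unity, with no vanishing proper subsum, the ratios of these roots have order dividing $s!$. So $g$ vanishes at a root of unity $\zeta$ if and only if its terms can be partitioned into blocks, each vanishing at $\zeta$, in such a way that $\zeta^{q\,s!}=1$. Here $q\ge1$ is the greatest common divisor of the differences of exponents within blocks. For a given partition this condition depends only on the order $d$ of $\zeta^q$, which must divide $s!$. By M\"obius inversion over $d$, and inclusion--exclusion over the partitions, the indicator function of the condition $g(\zeta)=0$ is simple.

Now fix a primitive vector $\bu$. The terms of $F$ on any line parallel to $\bu$ add up to a monomial times a polynomial $g_j(\z^{\bu})$. If $\zeta$ has order $n$, the multiplicity of $\Phi_n(\z^{\bu})$ in $F$ is the least multiplicity $\mu(\zeta)$ of $\zeta$ in the $g_j$, and this is less than $s$. The condition $\mu(\zeta)\ge a$ says that the derivatives of the $g_j$ of orders less than $a$ vanish at $\zeta$. Hence $\mu=\sum b_q\mathbf 1_q$ is simple, and the direction $\bu$ contributes $\prod_q(\z^{q\bu}-1)^{b_q}$. Finally, $\mu=0$ unless $\bu$ is parallel to the difference of two exponents of $F$, which leaves fewer than $s^2$ directions.
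\end{proof}

Fix a nonprincipal ultrafilter on the positive integers. The words {\it almost all $i$}, and all limits in $i$, refer to this ultrafilter. Given positive integers $\ell_i$, let $\Gamma^*$ be the multiplicative group of sequences whose $i$-th term is a monomial $\z^{\bj}$ in $\ell_i$ variables, two sequences being identified if they agree for almost all $i$. This group is torsion-free.

An element $\phi$ of the group ring $\C[\Gamma^*]$ gives a sequence of Laurent polynomials $\phi_i$, which for almost all $i$ have the same coefficients as $\phi$. Conversely, every sequence of integer polynomials of bounded length comes from an element of $\Z[\Gamma^*]$, since there are only finitely many possible lists of coefficients. Any finitely many elements of $\Z[\Gamma^*]$ lie in $\Z[\Gamma_0]$ for some finitely generated subgroup $\Gamma_0$. This is a Laurent polynomial ring, so it has unique factorisation.

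\begin{Lem}\label{L-BZ}
Let $\phi,\psi\in\Z[\Gamma_0]$ be nonzero and coprime in $\Q[\Gamma_0]$. Then, for almost all $i$, every irreducible common factor of $\phi_i$ and $\psi_i$ with more than one term is cyclotomic.
\end{Lem}

\begin{proof}
Choose a basis of $\Gamma_0$, so that $\phi,\psi$ are Laurent polynomials in $r$ variables, say. A theorem of Bombieri and Zannier \cite[Appendix]{Sc} (see also \cite{BMZ}) provides a finite set $V$ of nonzero vectors in $\Z^r$ with the following property. If $\ba\in\Z^r$ is orthogonal to no vector of $V$, then all common zeros of $\phi_{\ba}$ and $\psi_{\ba}$ in $\C^*$ are roots of unity.

We have $\phi_i=\phi_{A_i}$ and $\psi_i=\psi_{A_i}$ for certain matrices $A_i$, and for almost all $i$ the kernel of $A_i$ misses $V$. Fix such an $i$, and a common factor $E$ as in the statement. Put $\br=(1,n,n^2,\dots)$ and take $\ba=\br A_i$. For large $n$, the polynomial $E_{\br}$ has coprime coefficients and all its zeros are roots of unity. So $m(E_{\br})=0$, and (iii) gives $m(E)=0$.
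\end{proof}

For an integer polynomial $F$, let $\kappa(F)$ be the least value of $\max\{L(P),L(Q)\}$ over all representations $F=P/Q$ by integer polynomials. Clearly $\kappa(FG)\le\kappa(F)\kappa(G)$. The next lemma reduces Theorems \ref{T-1} and \ref{T-3} to bounding $\kappa(F)$.

\begin{Lem}\label{L-kappa}
Every integer polynomial $F$ satisfies \eqref{E-main}, for suitable nonzero vectors $\bu_j$, with $K$ depending only on $\kappa(F)$.
\end{Lem}

\begin{proof}
Otherwise there are $\phi,\psi\in\Z[\Gamma_0]$ such that, for almost all $i$, the quotient $F_i=\phi_i/\psi_i$ is an integer polynomial for which \eqref{E-main} cannot be achieved with $K=i$. We may take $\phi$ and $\psi$ coprime in $\Z[\Gamma_0]$. Since $\psi_i$ divides $\phi_i$, no prime number divides $\psi_i$, and Lemma \ref{L-BZ} shows that $\psi_i$ is cyclotomic for almost all $i$. By Lemma \ref{L-Mann}, it is a unit times $Q_i/Q_i'$, where $Q_i$ and $Q_i'$ are products of boundedly many binomials. Then $L(Q_iF_i)=L(Q_i'\phi_i)$ is bounded, a contradiction.
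\end{proof}

\section{A sparse multiple of almost the same degree}\label{S-mult}

We write $\ord$ for the order of a Puiseux series in $y$, and $\|\phi\|$ for the maximum modulus of a Laurent polynomial $\phi$ on the unit torus. All the arithmetic in this section comes from the following lemma.

\begin{Lem}\label{L-res}
Let $F\in\Z[x,y]$ have degree $D\ge1$ in $x$, with $F(0,y)\ne0$, and let the Puiseux series $x_1,\dots,x_D$ be its roots. Let $\phi,\theta$ be integer polynomials in $x,y$ whose $x$-exponents lie in $[-N,N]$, with $\theta(x_j,y)\ne0$ for all $j$. For $n\in\Q$, let $J$ be the set of $j$ for which $(\phi/\theta)(x_j,y)$ has order at least $n$, and let $c_j$ be the coefficient of $y^n$ in this series. Then there is a nonzero integer $a$ such that $a\prod_{j\in J}(t-c_j)\in\Z[t]$ and, for every $\rho>0$,
\[
|a|\prod_{j\in J}\max\{\rho,|c_j|\}\le(\rho\|\theta\|+\|\phi\|)^D\,M(F)^{2N}.
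\]
\end{Lem}

\begin{proof}
Write $F=f_D(y)x^D+\dots+f_0(y)$, and put
\[
R(t,y)=(f_0f_D)^N\prod_{j=1}^D\big(t\,\theta(x_j,y)-\phi(x_j,y)\big).
\]
Up to sign this is the resultant of $F$ and $x^N(t\theta-\phi)$, the latter being given degree $2N$. So $R\in\Z[t,y^{\pm1}]$.

Fix $y$ with $|y|=1$ and $f_0(y)f_D(y)\ne0$, and let $\xi_1,\dots,\xi_D$ be the zeros of $F(\cdot,y)$. By the maximum principle, $|\phi(\xi,y)|\le\|\phi\|\max\{|\xi|,|\xi|^{-1}\}^N$, and likewise for $\theta$. Also
\[
|f_0(y)f_D(y)|\prod_j\max\{|\xi_j|,|\xi_j|^{-1}\}=M(F(\cdot,y))^2.
\]
Taking logarithms and integrating over $|t|=|y|=1$, we get
\[
M(R(\rho t,y))\le(\rho\|\theta\|+\|\phi\|)^DM(F)^{2N}.
\]
Let $g(t)\in\Z[t]$ be the coefficient of the lowest power of $y$ in $R(ty^n,y)$. The product defining $R$ shows that $g(t)=a\prod_{j\in J}(t-c_j)$ with $a\ne0$. By (ii) we have $M(g(\rho t))\le M(R(\rho t,y))$, which gives the stated inequality.
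\end{proof}

For the rest of this section, fix a sequence of polynomials $F_i$ that satisfy the hypotheses of Theorem \ref{T-3} and have two-dimensional Newton polygons. Constants may depend on this sequence. We usually omit the index $i$, writing $D$ for the degree of $F_i$ in $x$.

The roots $x_1,\dots,x_D$ fall into at most $k$ {\it cycles}, one for each irreducible factor over $\C((y))$. A cycle $\sigma$ with $|\sigma|$ elements consists of a series $x_\sigma\in\C((y^{1/|\sigma|}))$ and the series obtained from it on multiplying $y^{1/|\sigma|}$ by the $|\sigma|$-th roots of unity. The number of cycles is the same for almost all $i$, and we label them by a fixed finite set. Put
\[
w_\sigma=\lim|\sigma|/D,\qquad\text{so that}\qquad\sum_\sigma w_\sigma=1.
\]
Call $\sigma$ {\it long} if $w_\sigma>0$. The number $D'$ of roots outside the long cycles satisfies $\lim D'/D=0$.

Let $\Gamma\subseteq\Gamma^*$ be the group of sequences $\gamma=(x^{u_i}y^{v_i})$ for which
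\[
\lambda(\gamma)=\lim u_i/D_i
\]
is finite. The image $\Lambda$ of the homomorphism $\lambda$ is $\R$ if $\lim D_i=\infty$. Otherwise $D$ is constant for almost all $i$, and $\Lambda=\frac1D\Z$. We write $|T|$ for the Haar measure of a set $T\subseteq\Lambda$, normalised so that $[0,1)\cap\Lambda$ has measure $1$.

We regard each $\gamma\in\Gamma$ as a function on the compact dual group $\widehat\Gamma$, and write $\|\phi\|$ for the maximum modulus of $\phi\in\C[\Gamma]$ there. Since characters of a subgroup extend to $\Gamma$, we have $\|\phi_i\|\le\|\phi\|$ for almost all $i$.

Let $\psi$ be a quotient of elements of $\C[\Gamma]$, and $n=(n_i)$ a sequence of rational numbers. We say that $\psi$ has {\it order at least $n$} if
\[
\min_{\sigma\text{ long}}\ord\psi_i(x_\sigma,y)\ge n_i\qquad\text{for almost all }i,
\]
and {\it order $n$} if equality holds for almost all $i$. If $\psi$ has order at least $n$ and $\sigma$ is long, we let $c_{\sigma,n}(\psi)$ be the limit of the coefficient of $y^{n_i}$ in $\psi_i(x_\sigma,y)$. The next lemma shows that the limits we use are finite.

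\begin{Lem}\label{L-coeff}
Let $\theta\in\Z[\Gamma]$ be supported on $|\lambda|\le2$, with $F_i\nmid\theta_i$ for almost all $i$. There is a constant $C$ such that, for every $n$ and every nonzero $\phi\in\Z[\Gamma]$ supported on $|\lambda|\le2$,
\begin{enumerate}[(a)]
\item if $\phi/\theta$ has order at least $n$, then $|c_{\sigma,n}(\phi/\theta)|\le C\|\phi\|$ for every long $\sigma$;
\item if $\phi/\theta$ has order $n$, then $|c_{\sigma,n}(\phi/\theta)|\ge1/C$ for some long $\sigma$.
\end{enumerate}
\end{Lem}

\begin{proof}
Apply Lemma \ref{L-res} with $N=3D$ and $\rho=\|\phi\|$. Note that $\rho\ge1$, and that $\rho$ does not depend on $i$. The set $J$ contains the set $J_1$ of the $D-D'$ indices belonging to long cycles. Put
\[
b=|a|\prod_{j\in J\setminus J_1}\max\{1,|c_j|\}\ge1,\qquad C_0=(1+\|\theta\|)e^{6B}.
\]
On dividing the inequality of Lemma \ref{L-res} by $\rho^{D-D'}$, we find
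\begin{equation}\label{E-b}
b\prod_{j\in J_1}\max\{1,|c_j|/\rho\}\le\rho^{D'}C_0^D.
\end{equation}
The modulus $|c_j|$ is constant on each long cycle $\sigma$. Hence it is at most $\rho\,(\rho^{D'}C_0^D)^{1/|\sigma|}$ there, and this tends to $\rho\,C_0^{1/w_\sigma}$. So (a) holds with $C$ the largest of the numbers $C_0^{1/w_\sigma}$.

The lowest nonzero coefficient of $a\prod_{j\in J}(t-c_j)$ is an integer. Together with \eqref{E-b}, this gives
\[
\prod_{j\in J_1,\ c_j\ne0}|c_j|\ge b^{-1}\ge\rho^{-D'}C_0^{-D}.
\]
In case (b) this product includes a whole long cycle $\sigma$, so its largest factor is at least $(\rho^{D'}C_0^D)^{-1/|\sigma|}$. Passing to the limit proves (b).
\end{proof}

Next we represent the coefficients $c_{\sigma,n}$, for all $n$ at once, by finitely many measures.

\begin{Lem}\label{L-meas}
There are finitely many complex Radon measures $\nu_\tau$ on $\widehat\Gamma$, and compact sets $T_\tau\subseteq\Lambda$ with $\sum_\tau|T_\tau|=1$, having the following property. For every long $\sigma$ and every $n$ there are an index $\tau$ and an element $\gamma\in\Gamma$ with $\lambda(\gamma)\in T_\tau$ such that
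\[
|c_{\sigma,n}(\phi)|\le e^B\left|\int\phi\,\overline\gamma\,d\nu_\tau\right|
\]
whenever $\phi$ is a complex linear combination of elements of $\Z[\Gamma]$ that are supported on $0\le\lambda\le2$ and have order at least $n$.
\end{Lem}

\begin{proof}
Fix a long cycle $\sigma$. Write $\ord x_\sigma=a/q$ in lowest terms, with $q\ge1$. Then $|\sigma|=dq$ for an integer $d$. The monomial $W=x^qy^{-a}$ has order $0$ at the roots in $\sigma$, with the same constant term $\zeta\ne0$ at each of them.

We first show that $\zeta$ and $d$ are constant for almost all $i$. The roots of order $a/q$ correspond to a side of the Newton polygon. The terms of $F$ on this side form a monomial times $f(W)$, where $f\in\Z[t]$, $f(0)\ne0$, and $M(f)\le e^B$ by (ii). The zeros of $f$ are the constant terms of $W$ at those roots. Thus $f$ has at most $k$ distinct zeros, and $\zeta$ has multiplicity at least $d$. So the minimal polynomial of $\zeta$ has degree at most $k$ and logarithmic measure at most $B/d$. This leaves finitely many possibilities for $\zeta$, and we may suppose it fixed. If $\zeta$ is not a root of unity, then Kronecker's theorem bounds $d$. If $\zeta^h=1$, apply Lemma \ref{L-res} to $(W^{hd}-1)/(W^h-1)$, with $n=0$, $\rho=1$ and $N=hD$. This is allowed because $F$ does not divide a binomial. On $\sigma$ we have $c_j=d$, so that $d^{|\sigma|}\le(4e^{2hB})^D$. As $\sigma$ is long, $d$ is again bounded.

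Fix an integer $b>e^B$ and put $\theta=b+W^{-1}$. The zeros of $f$ have modulus at least $e^{-B}$, so at every root of $F$ we have
\begin{equation}\label{E-theta}
\ord\theta=\min\{0,\ord W^{-1}\}.
\end{equation}
The indices $\tau$ will be the pairs $(\sigma,r)$ with $\sigma$ long and $0\le r<d$. Let $\mathcal V_\tau$ be the rational vector space of those $\chi\in\Q[\Gamma]$, supported on $|\lambda|\le2$, for which $\chi/\theta$ has order at least $r/|\sigma|$. By Lemma \ref{L-coeff}(a), the linear functional
\[
\chi\longmapsto(b+\zeta^{-1})\,c_{\sigma,\,r/|\sigma|}(\chi/\theta)
\]
is bounded on $\mathcal V_\tau$ by a constant times $\|\chi\|$. The bound extends to the real span by continuity. It extends to the complex span, with the constant doubled, because conjugating the coefficients of $\chi$ preserves $\|\chi\|$. By the Hahn--Banach and Riesz theorems, the functional is integration against a measure $\nu_\tau$.

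Let $T_\tau$ be the set of values of $\lambda$ on the sequences $x^uy^v$ with $0\le u<q$. It is $[0,w_\sigma/d]$ if $\Lambda=\R$, and $\{0,1/D,\dots,(q-1)/D\}$ otherwise. In both cases $|T_\tau|=w_\sigma/d$, so $\sum_\tau|T_\tau|=1$.

Now let $n$ be given. We may assume that $|\sigma|\,n$ is an integer for almost all $i$, since otherwise $c_{\sigma,n}=0$. Then
\[
n=ua/q+v+r/|\sigma|
\]
with integers $u,v,r$, where $0\le u<q$, $0\le r<d$, and $r$ is constant for almost all $i$. Put $\gamma=x^uy^v$ and $\tau=(\sigma,r)$. Suppose that $\phi\in\Z[\Gamma]$ is supported on $0\le\lambda\le2$ and has order at least $n$. At any root $x_j$ in a long cycle, \eqref{E-theta} gives
\[
\ord(\phi\gamma^{-1})\ge\frac r{|\sigma|}+u\Big(\frac aq-\ord x_j\Big)=\frac r{|\sigma|}+\frac uq\ord W^{-1}\ge\frac r{|\sigma|}+\ord\theta.
\]
Hence $\phi\gamma^{-1}\in\mathcal V_\tau$. If $\xi$ is the leading coefficient of $x_\sigma$, it follows that
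\[
c_{\sigma,n}(\phi)=(\lim\xi^u)\int\phi\,\overline\gamma\,d\nu_\tau.
\]
This identity is linear in $\phi$. Since $\xi^q=\zeta$, we have $|\xi^u|\le e^B$.
\end{proof}

\begin{Prop}\label{P-1}
For every $\delta$ with $0<\delta<1$ there is a nonzero $\phi\in\Z[\Gamma]$, supported on $0\le\lambda\le1+\delta$, such that $F_i$ divides $\phi_i$ for almost all $i$.
\end{Prop}

\begin{proof}
Put $I=[0,1+\delta]\cap\Lambda$, so that $|I|>1$. Choose a probability measure $\mu$ on $\widehat\Gamma$ such that $\nu_\tau=\omega_\tau\mu$ with bounded densities $\omega_\tau$. The elements of $\Gamma$ are unit vectors of $L^2(\mu)$. Let $\mathcal H_\tau$ be the closed span of those with $\lambda(\gamma)\in T_\tau$, and $\pi_\tau$ the orthogonal projection onto it. Define
\[
\Pi:\C[\Gamma]\longrightarrow\bigoplus_\tau\mathcal H_\tau,\qquad\Pi\phi=\big(\pi_\tau(\phi\,\omega_\tau)\big)_\tau.
\]
For a finite nonempty set $S\subseteq\lambda^{-1}(I)$, let $\Delta(S)$ be the Gram determinant of the vectors $\Pi\gamma$ with $\gamma\in S$. We suppose that the proposition is false, and derive incompatible bounds for $\Delta(S)$.

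\medskip
{\it The lower bound.} As $F_i$ is irreducible, our assumption means that no nonzero $\phi\in\Q^S$ vanishes at a root of $F_i$ for almost all $i$. So every such $\phi$ has an order. Sequences of rational numbers are totally ordered by the ultrafilter. Hence there is a chain of subspaces
\[
\Q^S=V_1\supsetneq V_2\supsetneq\dots\supsetneq V_{h+1}=0
\]
such that the elements of $V_j\setminus V_{j+1}$ have a common order $n^{(j)}$, which increases with $j$. On $V_j\otimes\C$ consider the Hermitian form
\[
H_j(\phi)=\sum_{\sigma\text{ long}}w_\sigma\,|c_{\sigma,n^{(j)}}(\phi)|^2.
\]
It has rank at most $k$, and passes to the quotient by $V_{j+1}\otimes\C$. By Lemma \ref{L-meas},
\begin{equation}\label{E-H}
H_j(\phi)\le e^{2B}\|\Pi\phi\|_2^2.
\end{equation}

The matrix of $H_j$ in a rational basis is real. Indeed, $H_j(\phi)$ is the limit of $D^{-1}$ times the sum of the squared moduli of the coefficients of $y^{n^{(j)}}$ in $\phi$ at all the roots in long cycles. Complex conjugation preserves the sizes of cycles, so it permutes these roots for almost all $i$.

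Thus $H_j$ is a real quadratic form on the lattice $(\Z^S\cap V_j)/(\Z^S\cap V_{j+1})$, whose rank we call $r_j$. By Lemma \ref{L-coeff}(b) with $\theta=1$, its values at nonzero lattice points are at least a constant $c_1>0$. It is therefore positive definite, so that $r_j\le k$. By Minkowski's theorem its determinant is at least $(c_1/k)^{r_j}$.

Compute $\Delta(S)$ in a basis of $\Z^S$ adapted to the chain. It is the product over $j$ of the determinants, on the same lattices, of the forms
\[
\phi\longmapsto\min_{\chi\in V_{j+1}\otimes\C}\|\Pi(\phi+\chi)\|_2^2.
\]
By \eqref{E-H} these forms dominate $e^{-2B}H_j$. Hence
\begin{equation}\label{E-low}
\Delta(S)\ge c_2^{\#S},\qquad\text{where } c_2=e^{-2B}c_1/k\text{ is independent of }S.
\end{equation}

\medskip
{\it The upper bound.} Write $T^{(\eta)}$ for the set of points of $\Lambda$ at distance at most $\eta$ from $T$. Since $\sum|T_\tau|=1<|I|$, we can fix $\alpha<1$ and $\eta>0$ with
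\begin{equation}\label{E-eta}
\sum_\tau|T_\tau^{(2\eta)}|<\alpha|I|.
\end{equation}
Fix a finite set $I_0\subseteq I$ with $I\subseteq I_0^{(\eta)}$. For $a\in I_0$, let $\mathcal K_{a,\tau}$ be the closed span in $L^2(\mu)$ of the $\beta\in\Gamma$ with $a+\lambda(\beta)\in T_\tau^{(\eta)}$. Let $\omega_{a,\tau}$ be the orthogonal projection of $\omega_\tau$ onto $\mathcal K_{a,\tau}$.

Let $0<\varepsilon<1$. Choose finite linear combinations $g_{a,\tau}$ of the elements $\beta$ that span $\mathcal K_{a,\tau}$, such that
\[
\sum_\tau\|\omega_{a,\tau}-g_{a,\tau}\|_2^2\le\varepsilon^2\qquad(a\in I_0).
\]
Let $U\subseteq\Gamma$ be a finite set containing all their supports.

Given $\gamma$ with $\lambda(\gamma)\in I$, take $a\in I_0$ with $|\lambda(\gamma)-a|\le\eta$. Then $\gamma^{-1}\mathcal H_\tau\subseteq\mathcal K_{a,\tau}$, and therefore $\pi_\tau(\gamma\omega_\tau)=\pi_\tau(\gamma\omega_{a,\tau})$. So
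\begin{equation}\label{E-approx}
\big\|\Pi\gamma-\big(\pi_\tau(\gamma g_{a,\tau})\big)_\tau\big\|_2\le\varepsilon,
\end{equation}
where $\gamma g_{a,\tau}$ is supported on $\gamma U\cap\lambda^{-1}(T_\tau^{(2\eta)})$.

Let $X$ be a large box in the free abelian group generated by $U$, so that the ratio $\#(XU)/\#X$ is as close to $1$ as we wish. For each $t\in\Lambda$ choose $\gamma_t$ with $\lambda(\gamma_t)=t$, and put
\[
S_t=\gamma_tX\cap\lambda^{-1}(I),\qquad r_t=\sum_\tau\#\big(\gamma_tXU\cap\lambda^{-1}(T_\tau^{(2\eta)})\big).
\]
Then
\[
\int_\Lambda\#S_t\,dt=\#X\cdot|I|,\qquad\int_\Lambda r_t\,dt=\#(XU)\sum_\tau|T_\tau^{(2\eta)}|.
\]
By \eqref{E-eta}, for $X$ large enough there is a $t$ with $r_t<\alpha\,\#S_t$. Put $S=S_t$, $s=\#S$ and $r=r_t$.

By \eqref{E-approx}, the vectors $\Pi\gamma$ with $\gamma\in S$ all lie within $\varepsilon$ of one subspace of dimension at most $r$. So the $s-r$ smallest eigenvalues of their Gram matrix have sum at most $\varepsilon^2s$. The sum of all the eigenvalues is at most $c_3s$, where $c_3=\sum_\tau\|\omega_\tau\|_2^2$. Divide the $s-r$ smallest by $\varepsilon^2$, and apply the inequality of the arithmetic and geometric means. This gives
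\[
\Delta(S)\le(c_3+1)^s\varepsilon^{2(s-r)}\le\big((c_3+1)\,\varepsilon^{2(1-\alpha)}\big)^s.
\]
For small $\varepsilon$ this contradicts \eqref{E-low}.
\end{proof}

\section{Proof of Theorem \ref{T-3}}\label{S-pf3}

For a Laurent polynomial, $\deg_x$ means the difference between the largest and smallest exponents of $x$. We need to know that a sparse polynomial has no unexpected factors of small degree.

\begin{Lem}\label{L-BM}
Let $G$ be an integer polynomial in $x,y$ with $s$ terms and a two-dimensional Newton polygon. Let $E$ be an irreducible factor of $G$ that divides no nonempty proper subsum of $G$. Then $\deg_xG\le s^2\deg_xE$.
\end{Lem}

\begin{proof}
The Newton polygon of $E$ is two-dimensional. For if it lay on a line, then $E$ would divide the sum of the terms of $G$ on each parallel line. Let $E'$ be an absolutely irreducible factor of $E$. Its Newton polygon $\mathcal N$ is homothetic to that of $E$, since these factors are conjugate.

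Let $Y$ be the smooth projective model of the curve $E'=0$. Let $g$ be its genus, and $\Sigma$ the set of zeros and poles of $x$ and $y$ on $Y$. By Baker's theorem (see \cite{Be}), $g$ is at most the number of interior integer points of $\mathcal N$. By the Newton--Puiseux construction, $\#\Sigma$ is at most the number of integer points on its boundary. Pick's formula now gives $2g-2+\#\Sigma\le2\area\mathcal N$.

The theorem of Brownawell and Masser \cite{BM} and of Voloch \cite{Vo} concerns $s$ rational functions on $Y$, with no zeros or poles outside $\Sigma$, whose sum vanishes while no nonempty proper subsum does. It bounds the degree of the ratio of any two of them by
\[
\tfrac12(s-1)(s-2)\max\{0,\,2g-2+\#\Sigma\}.
\]
We apply it to the terms of $G$. Two of them have ratio a constant times $x^uy^v$, with $u=\deg_xG$. So the degree $d$ of $x^uy^v$ on $Y$ satisfies $d\le s^2\area\mathcal N$.

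On the other hand, counting zeros along the sides of $\mathcal N$ shows that $d$ is the length of the interval $\{ub-va:(a,b)\in\mathcal N\}$. Thus the linear map $(a,b)\mapsto(a,ub-va)$, which has determinant $u$, sends $\mathcal N$ into a rectangle with sides $\deg_xE'$ and $d$. Hence
\[
u\area\mathcal N\le d\,\deg_xE'\le s^2(\area\mathcal N)\deg_xE.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-3}]
If the Newton polygon of $F$ is not two-dimensional, then $F$ is a monomial times a polynomial of degree at most $k$ in a single monomial. In that case $L(F)\le2^ke^B$. So, if the theorem is false, Lemma \ref{L-kappa} gives a sequence $F_i$ as in Section \ref{S-mult} with $\kappa(F_i)\to\infty$. By (i), no $F_i$ is cyclotomic. All the assertions below are for almost all $i$.

By Proposition \ref{P-1}, there is a nonzero $\chi$, in some $\Z[\Gamma_0]$, such that $F_i\mid\chi_i$. Since $F_i$ is irreducible, we may take $\chi$ irreducible in $\Z[\Gamma_0]$. Let $s$ be its number of terms. A nonempty proper subsum of $\chi$ is not divisible by $\chi$, because a multiple of $\chi$ supported in the Newton polytope of $\chi$ is a scalar multiple. So Lemma \ref{L-BZ} shows that a noncyclotomic irreducible factor $E$ of $\chi_i$ divides no such subsum. By Lemma \ref{L-BM}, every such $E$ satisfies
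\begin{equation}\label{E-big}
\deg_xE\ge s^{-2}\deg_x\chi_i\ge s^{-2}D_i.
\end{equation}

Apply Proposition \ref{P-1} a second time, with $\delta=s^{-2}/2$. We obtain a nonzero $\phi$ with $F_i\mid\phi_i$ and $\deg_x\phi_i<(1+s^{-2})D_i$. Let $\Gamma_1\supseteq\Gamma_0$ be finitely generated and contain the support of $\phi$. Let $\psi$ be an irreducible factor of $\chi$ in $\Z[\Gamma_1]$ with $F_i\mid\psi_i$. As $F_i$ is not cyclotomic, Lemma \ref{L-BZ} forces $\psi\mid\phi$.

Hence $\psi_i/F_i$ is a factor of $\chi_i$ of degree less than $s^{-2}D_i$ in $x$. By \eqref{E-big} it is cyclotomic, and so it is the product of all the irreducible cyclotomic factors of $\psi_i$. By Lemma \ref{L-Mann}, it is a quotient of two polynomials of bounded length. Since $\psi_i$ also has bounded length, $\kappa(F_i)$ is bounded for almost all $i$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T-1} and Corollary \ref{C-1}}\label{S-pf1}

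We pass to two variables by a substitution that keeps the edges short.

\begin{Lem}\label{L-proj}
Let $F$ be an integer polynomial in $\ell$ variables with $p(F)\le k$, and let $V$ be a finite set of nonzero vectors in $\Z^\ell$. Then there is a matrix $A\in\Z^{2\times\ell}$ such that $p(F_A)\le k^2$ and $A\bv\ne0$ for all $\bv\in V$.
\end{Lem}

\begin{proof}
We may suppose that $V$ contains the nonzero differences of the exponents of $F$. Choose the entries of $A$ independently and uniformly from $\{1,\dots,N\}$. As $N\to\infty$, the kernel of $A$ misses $V$ with probability tending to $1$.

Let $\bw\in\Z^\ell$ be primitive, and fix an integer row vector $\ba_0$ with $\ba_0\bw=1$. The cube $\{1,\dots,N\}^\ell$ splits into $O(N^{\ell-1})$ progressions with difference $\ba_0$, along each of which $\ba\bw$ runs through consecutive integers. So a random row $\ba$ satisfies $d\mid\ba\bw$ with probability at most $1/d+O(1/N)$, uniformly in $d$. Hence the probability that $A\bw$ is nonzero and has lattice length greater than $k$ is at most
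\[
\sum_{k<d\le O(N)}\big(1/d+O(1/N)\big)^2=\sum_{d>k}d^{-2}+o(1).
\]
The Newton polytope of $F$ has at most $k$ edges, and $\sum_{d>k}d^{-2}<1/k$. So there is an $A$ whose kernel misses $V$ and which multiplies the lattice length of each edge by at most $k$.

The Newton polygon of $F_A$ is the image of the Newton polytope of $F$, and each of its edges is covered by images of edges of that polytope. Therefore $p(F_A)\le k\,p(F)\le k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
First let $G$ be an integer polynomial in $x,y$ with $p(G)\le k^2$ and $m(G)\le B+1$. Write $G$ as an integer times a monomial times $G_1\cdots G_q$, where the $G_j\in\Z[x,y]$ are irreducible and have more than one term. The integer has modulus at most $e^{B+1}$, and $m(G_j)\le B+1$. The Newton polygon of $G$ is the Minkowski sum of those of the $G_j$, up to translation. Hence $\sum p(G_j)\le k^2$, and in particular $q\le k^2$.

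If $G_j\in\Z[y]$, then $L(G_j)\le2^{k^2}e^{B+1}$. Otherwise $G_j$ has at most $p(G_j)$ irreducible factors in $\C((y))[x]$, because a side of lattice length $d$ gives rise to at most $d$ cycles of roots. So Theorem \ref{T-3} applies to it. It follows that $\kappa(G)\le K_1$, for an integer $K_1$ depending only on $k$ and $B$.

Now let $F$ be as in the theorem, and let $J$ be its set of exponent vectors. By Lemma \ref{L-proj} and (iii), we can choose $A$ so that $p(F_A)\le k^2$ and $m(F_A)\le B+1$, and so that $A\bv\ne0$ for every nonzero sum $\bv$ of at most $2K_1$ elements of $J-J$. Then $QF_A=P$ for some integer polynomials $P$ and $Q$ of length at most $K_1$.

Join two exponents of $Q$ if their difference lies in $A(J-J)$, and let $Q'$ be the sum of the terms of $Q$ in one connected component of this graph. The polynomials $Q'F_A$ and $(Q-Q')F_A$ have no exponent in common, so $L(Q'F_A)\le K_1$. After multiplying by a monomial, we may assume that $0$ is an exponent of $Q'$. Following paths in the graph, we can write $Q'=R_A$, where $R$ has the same coefficients as $Q'$ and each exponent of $R$ is a sum of fewer than $K_1$ elements of $J-J$. By our choice, $A$ is injective on the exponents of $RF$. Hence
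\[
L(RF)=L(Q'F_A)\le K_1.
\]
So $\kappa(F)\le K_1$, and Lemma \ref{L-kappa} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-1}]
(a) Every coefficient of a polynomial $G$ is, up to sign, a sum of coefficients of $(\z^{\bu}-1)G$. So $h(G)\le L((\z^{\bu}-1)G)$. All the partial products in \eqref{E-main} have at most $2^Kn$ terms. Removing the binomials one at a time, we get $h(F)\le K(2^Kn)^K$.

(b) In the proof of Theorem \ref{T-1}, each of $R$ and $RF$ is a sum of at most $K_1$ monomials with signs. Given the polytope, there are at most $n^{2K_1}$ possibilities for each exponent. So there are at most $(2n^{2K_1}+1)^{2K_1}$ possibilities for $F$.
\end{proof}

\section{Proof of Theorem \ref{T-2}}\label{S-pf2}

Let $K$ be the constant of Theorem \ref{T-1}, taken to be an integer, and put
\[
G=z_1-z_2+z_3-z_4+\dots+z_{2K-1}-z_{2K}.
\]
If $p(F)\le k$ and $m(F)\le B$, then \eqref{E-main} gives an integer polynomial $P$ with $L(P)\le K$ and $m(P)=m(F)$. Adding cancelling terms if necessary, we can write $(z_1-1)P$ as a sum of $K$ monomials minus a sum of $K$ monomials. So it equals $G_A$ for some $A$, and $m(F)\in\mathcal M(G)$.

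A sequence in $\mathcal L_k$ that does not tend to infinity therefore has infinitely many terms in one set $\mathcal M(G)$, as Smyth's conjecture asserts. The remaining statements hold because $\mathcal M(G)$ is a closed subset of $\mathcal L$ that does not accumulate at $0$ \cite[Theorems 1 and 2]{Sm}.\qed

\section{Polynomials with many terms or long edges}\label{S-long}

The binomials cannot be left out of Theorem \ref{T-1}. The reciprocal polynomial
\[
F_n=\sum_{|j|\le n+1}x^j+\sum_{|j|\le n}y^j
\]
has perimeter $4$ and $4n+3$ terms. Yet $(x-1)(y-1)F_n$ has length at most $8$, so that $m(F_n)\le\log8$.

Nor can the bound on the perimeter simply be dropped. Part (a) of Corollary \ref{C-1} would then fail for $(z+1)^{n-1}$. Part (b) would fail because the number of products of cyclotomic polynomials of degree $n$ grows exponentially in $\sqrt n$ \cite{BoM}. These counterexamples are cyclotomic, however. It is natural to ask whether $\kappa(F)$ is bounded in terms of $m(F)$ alone when $F$ is irreducible and not cyclotomic. A positive answer in one variable would already give Boyd's conjecture. It would show that $0$ is isolated, so that a polynomial of bounded measure has boundedly many noncyclotomic factors; then (iii) would put every bounded part of $\mathcal L$ inside a single set $\mathcal M(G)$.

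Our method does not reach this question. Lemma \ref{L-coeff} needs each cycle under consideration to contain a fixed proportion of the roots, and the lower bound \eqref{E-low} needs the leading coefficients to form a lattice of bounded rank. For a polynomial in $x$ alone every cycle has one element. The leading coefficients then range over a number field of unbounded degree, and neither condition holds.

\end{document}
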